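# Exclusion and coexistence of superfluidity and superradiance in a two-dimensional polarized Fermi gas in an optical cavity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine analytically when a two-dimensional attractive Fermi gas described by the generalized Fermi-Dicke model can be both superfluid and superradiant. Such a mixed phase was predicted for the uniform gas by Feng *et al.* We show that it disappears once all domains share the same cavity field, and we give the corrected phase diagram in closed form. In the same BCS theory, with the local density approximation, coexistence is decided by the trap. It is impossible in a harmonic or stiffer trap, it occurs for every binding energy in every softer power-law trap, and a dimple allows any superfluid fraction. Beyond mean field, we prove an exclusion criterion that involves only the spin gap and the saturation field. We also prove exclusion in a parameter range of the attractive Hubbard model, and calculate the first-order boundary of the weakly interacting gas to second order.

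## I. Introduction

Placing a quantum gas inside a high-finesse resonator [1] couples all of its atoms to one mode of light. With a transverse pump, this arrangement has realized the superradiant (SR) transition of the Dicke model in a Bose-Einstein condensate [2], and it is now a general tool for producing infinite-range interactions [3].

Fermions add Pauli blocking and pairing. Superradiance of a Fermi gas was predicted in Ref. [4] and observed in Refs. [5,6]. When the photons transfer momentum, pairing can survive the SR transition [7]. Feng *et al.* [8] studied a different scheme, a two-dimensional (2D) gas in which the photons flip spins without recoil. In mean-field theory they predicted a mixed phase of superfluid (SF) and SR domains, and another of normal and SR domains. They did not treat a trap.

It is known that a single mode can be eliminated exactly in the thermodynamic limit [9,10]. Hörmann [11] and Chen, Wang, and Wu [12] recently used this to solve a Heisenberg chain in a cavity. They related the order of the transition to the ratio of magnetization to field, and found a jump to a saturated state. We borrow their method. To our knowledge it has not been applied to a paired gas, which can phase separate and can be trapped.

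In this paper we obtain three results.

1. In the theory of Ref. [8], the uniform gas has no SF-SR mixed phase for any parameters. One closed formula gives the whole SR boundary.
2. In the same theory, a trap $V\propto r^s$ permits coexistence if and only if $s<2$.
3. Beyond mean field, exclusion holds exactly under an explicit condition on the spin gap and the saturation field. For the weakly coupled uniform gas it holds to second order in the interaction.

Sections II and III introduce the model and reduce it to a cavity-free problem. Sections IV, V and VI establish the three results in turn. Section VII concerns experiments and Sec. VIII the limitations.

## II. Model and Hamiltonian

With $\hbar=1$, the Hamiltonian of Ref. [8] for $N$ spin-1/2 fermions of mass $M$ is

$$
\hat H=\hat H_0+\omega\hat a^\dagger\hat a-\omega_0\hat\Sigma_z+\frac{\eta}{\sqrt N}\hat\Sigma_x(\hat a+\hat a^\dagger). \tag{1}
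$$

Here $\hat{\boldsymbol\Sigma}$ is the sum of the Pauli matrices of all atoms, $\omega>0$ is the effective cavity frequency, and $\omega_0>0$ is the effective Zeeman field. The operator $\hat H_0$ contains the kinetic energy, a spin-independent trap $V(\mathbf r)$, and a contact attraction with two-body binding energy $E_b>0$. It commutes with $\hat{\boldsymbol\Sigma}$. We write

$$
g=\eta^2/\omega,\qquad b=E_b/2 .
$$

Reference [8] includes a cavity decay rate $\kappa$ in its energy functional. That functional has the form (2) below with $g=\omega\eta^2/(\omega^2+\kappa^2)$, so our mean-field results apply to it with this substitution.

## III. Ground-state properties

### A. Reduction to the cavity-free gas

This subsection follows Refs. [9–12]. Let $e(m)$ be the lowest energy per atom of $\hat H_0$ at polarization $m=\langle\hat\Sigma_z\rangle/N$. In a field $h$ the energy per atom is $\Phi(h)=\min_m[e(m)-hm]$. This function is concave, with $m(h)=-\Phi'(h)$ and susceptibility $\chi=m'(h)$.

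A coherent cavity field adds a transverse component to the Zeeman field. By spin-rotation invariance only the modulus $h\ge\omega_0$ of the total field matters, and the energy per atom is

$$
\mathcal E(h)=\Phi(h)+\frac{h^2-\omega_0^2}{4g}. \tag{2}
$$

The exact ground-state energy of Eq. (1) satisfies

$$
0\le N\min_{h\ge\omega_0}\mathcal E(h)-E_{\rm G}\le\omega , \tag{3}
$$

as shown in Appendix A. From now on we take the thermodynamic limit, assuming that it exists for $\Phi$. If $h_*$ is the minimizer, the photon number per atom is

$$
n_{\rm ph}=\frac{h_*^2-\omega_0^2}{4g\omega}. \tag{4}
$$

The state is SR when $h_*>\omega_0$. Its spin then points along the tilted field, and $m$ denotes the polarization along that direction.

A concave kink cannot be a minimum, so $\Phi$ is differentiable at any $h_*>\omega_0$. Since

$$
\mathcal E'(h)=h\left[\frac1{2g}-\frac{m(h)}h\right], \tag{5}
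$$

an SR state must satisfy

$$
h_*=2gm,\qquad \mathcal E''(h_*)=\frac m{h_*}-\chi\ge0, \tag{6}
$$

the second condition applying wherever $\chi$ exists.

A fully polarized SR state has $h_*=2g$ and energy $e(1)-g-\omega_0^2/4g$. It contains no pairs, because the contact interaction does not act on it. For $2g>\omega_0$ it is always an admissible trial state, and its energy decreases with $g$. Hence, *if every SR ground state is fully polarized*, the threshold and the photon jump are

$$
g_c=\frac{D+\sqrt{D^2-\omega_0^2}}2,\qquad 
\delta n_{\rm ph}=\frac{\sqrt{D^2-\omega_0^2}}{\omega},\qquad D=e(1)-\Phi(\omega_0). \tag{7}
$$

An equivalent formula appears in Ref. [12] for the spin chain.

### B. Mean-field equation of state

We measure densities in units of $M/\pi$ times an energy, so that the density of a uniform gas equals its Fermi energy. Minimizing the zero-temperature BCS grand potential over a uniform gap gives either the unpolarized superfluid or the ideal normal gas. The polarized solutions of the gap equation are never minima [8,13]. At chemical potential $\mu$ the pressure is therefore [13]

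$$
P=\max\{P_S,P_N\},\qquad P_S=\tfrac12(\mu+b)_+^2,\qquad P_N=\tfrac14\left[(\mu+h)_+^2+(\mu-h)_+^2\right], \tag{8}
$$

where $x_+=\max(x,0)$. As in Ref. [8], we call the normal gas N-I when it is fully polarized ($|\mu|<h$) and N-II when it has two Fermi surfaces ($\mu>h$).

For $h\le b$ all atoms are paired. For $h>b$ the two pressures cross once at positive density, and the gas is superfluid for $\mu>\mu_c=y(h)-b$, where

$$
y(h)=\begin{cases}(1+\sqrt2)(h-b), & b<h\le(1+\sqrt2)b,\\[2pt] (h^2+b^2)/2b, & h\ge(1+\sqrt2)b.\end{cases} \tag{9}
$$

The function $y$ is continuously differentiable and equals the SF density at the interface. The adjacent normal gas is N-I in the first range and N-II in the second.

Let $\delta n$ be the density jump at the interface, and $d_c$ the value of $n_\uparrow-n_\downarrow$ on its normal side. In the first range $d_c=y/\sqrt2$ and $\delta n=(\sqrt2-1)d_c$. In the second, $d_c=h$ and $\delta n=b$. In both,

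$$
\gamma\equiv y'(h)=\frac{d_c}{\delta n}\ge1+\sqrt2,\qquad d_c\le h, \tag{10}
$$

and the N-I phase occupies an interval of $\mu$ of length $2d_c$.

## IV. Phase diagram for a uniform gas

### A. Absence of the SF-SR mixed phase

We set $E_F=1$. Then $\Phi(h)=\max_\mu[\mu-P(\mu,h)]$, which includes all macroscopic mixtures of domains. A mixture occurs when the mean density lies between the two interface densities, that is, when $y\ge1\ge\max(y/\sqrt2,\,y-b)$. We therefore define

$$
y(h_1)=1,\qquad y(h_2)=\min(1+b,\sqrt2),\qquad h_s=\max(h_2,1),
$$

and obtain the following table. The N-II row is present only for $b<\sqrt2-1$.

| Field | State | $\Phi(h)$ | $m/h$ |
|---|---|---|---|
| $h\le h_1$ | SF | $\frac12-b$ | $0$ |
| $h_1\le h\le h_2$ | SF and normal domains | $\frac12-b-\frac12(y-1)^2$ | $(y-1)y'/h$ |
| $h_2\le h\le1$ | N-II | $\frac12(1-h^2)$ | $1$ |
| $h\ge h_s$ | N-I | $1-h$ | $1/h$ |

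In the two ranges of Eq. (9), the second row gives respectively

$$
\frac mh=(1+\sqrt2)^2\left[1-\frac{b+\sqrt2-1}h\right],\qquad \frac mh=\frac{y-1}b . \tag{11}
$$

Both expressions increase strictly with $h$, so $\chi>m/h$ in every mixture. This contradicts Eq. (6). The pure superfluid has $m=0$ and cannot satisfy Eq. (6) either. Thus *no local minimum of $\mathcal E$ is both SF and SR, for any $E_b$, $\omega_0$ and $\eta$.*

### B. Phase diagram

In the N-II row, Eq. (6) requires $g=1/2$. At that coupling $\mathcal E'\ge0$ for all $h$. Minimizers with $h_*>\omega_0$ then exist only if $h_2\le\omega_0<1$, where all $h\in[\omega_0,1]$ are degenerate. Apart from this degenerate threshold, every SR ground state is fully polarized.

The SR boundary is therefore Eq. (7), with $e(1)=1$ and $\Phi(\omega_0)$ taken from the table. For $g<g_c$ the cavity is empty and the gas is in its cavity-free phase. For $g>g_c$ it is a fully polarized SR Fermi sea. The transition is of first order for $\omega_0<h_s$ and continuous for $\omega_0\ge h_s$.

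The N-I and N-II rows give $g_c=\omega_0/2$ and $g_c=E_F/2$, the two thresholds of Ref. [8]. The SF row gives a direct transition at

$$
g_c=\tfrac14\left[E_F+E_b+\sqrt{(E_F+E_b)^2-4\omega_0^2}\right]. \tag{12}
$$

### C. Origin of the discrepancy

Reference [8] minimizes the grand potentials of the SF and SR domains separately, and then weights them by their area fractions $x_2$ and $1-x_2$. The photon energy is thereby multiplied by $1-x_2$, as if the light occupied only the normal domain.

A single mode has one amplitude for the entire sample, so its energy must be counted in full. The same configuration actually has an energy higher by $x_2\omega n_{\rm ph}$ per atom. Equation (2) includes this cost, which removes the mixed phase.

For the same reason, the degenerate states at $g=1/2$ are homogeneous, and are not mixtures of dark and SR domains. Section VI C shows that interactions lift their degeneracy.

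## V. Phase diagrams for a trapped gas

Let $w(v)\,dv$ be the area in which $v<V(\mathbf r)<v+dv$, with $\min V=0$. We assume that $w$ is positive and continuous for $v>0$. For $V\propto r^s$ one has $w\propto v^{2/s-1}$. We call a trap *harmonic or stiffer* if $w$ is nonincreasing.

In the local density approximation,

$$
\Pi(\mu_0,h)=\int_0^\infty P(\mu_0-v,h)\,w(v)\,dv,\qquad N\Phi(h)=\max_{\mu_0}\,[\mu_0N-\Pi]. \tag{13}
$$

For $h>b$ there is an SF core precisely when $v_c=\mu_0-\mu_c(h)$ is positive. Let $A_S$, $A_{\rm I}$ and $A_{\rm II}$ be the areas of the core and of the N-I and N-II regions, and let $w_c=w(v_c)$. Appendix B shows that

$$
N\chi=A_{\rm II}+\min_\tau\left[(A_S+A_{\rm II})\tau^2+\tfrac12A_{\rm I}(1+\tau)^2+w_c\,\delta n\,(\tau-\gamma)^2\right], \tag{14}
$$

$$
Nm/h\le A_{\rm II}+A_{\rm I}. \tag{15}
$$

The minimum in Eq. (14) is attained at $\tau=d\mu_0/dh$. Its last term describes the motion of the interface.

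### A. Harmonic and stiffer traps

*If $w$ is nonincreasing, no local minimum of $\mathcal E$ is both SF and SR.*

For $h\le b$ we have $m=0$, so Eq. (6) has no solution. Suppose that $h>b$ and that a core is present. The N-I shell lies outside the core and spans an interval $2d_c$ of $v$. Hence

$$
A_{\rm I}\le2d_cw_c=2\gamma\,w_c\,\delta n .
$$

We insert this in Eq. (14) and drop the first term in the bracket:

$$
N\chi\ge A_{\rm II}+\frac{A_{\rm I}}2\min_\tau\left[(1+\tau)^2+\frac{(\tau-\gamma)^2}{\gamma}\right]=A_{\rm II}+\frac{1+\gamma}2A_{\rm I}.
$$

Equations (10) and (15) now give

$$
\chi-\frac mh\ge\frac{\gamma-1}{2}\,\frac{A_{\rm I}}N\ge\frac{A_{\rm I}}{\sqrt2\,N}>0, \tag{16}
$$

which contradicts Eq. (6).

### B. Softer traps

*If $V\propto r^s$ with $0<s<2$, then for every $E_b>0$ there is an open set of $(\omega_0,g)$ in which the ground state is SR and has an SF core.*

In this case $w(0)=0$, and extending $w$ by zero to $v<0$ leaves it continuous. Equation (14) then holds with or without a core, and $\chi$ is continuous for all $h>b$.

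The minimizing $\tau$ is a weighted mean of $0$, $-1$ and $\gamma$, with positive weight on $-1$. Therefore $dv_c/dh=\tau-\gamma<0$. Moreover, $v_c$ is positive as $h\to b$, and it is negative for large $h$ because $\mu_c\to\infty$. The core thus exists exactly for $h<h_c$, for a unique $h_c>b$.

For $h\ge h_c$ the cloud is an ideal gas, with $N_{\uparrow,\downarrow}\propto(\mu_0\pm h)_+^p$ and $p=1+2/s$. In units of its Fermi energy,

$$
h=\tfrac12\left[(1+m)^{1/p}-(1-m)^{1/p}\right]\qquad(m<1). \tag{17}
$$

Since $0<1/p<1$, this is an odd power series in $m$ with positive coefficients. Hence $dh/dm>h/m$, that is, $\chi<m/h$. At full polarization the same inequality holds because $\chi=0$.

By continuity, $\chi<m/h$ on an interval $(h_0,\infty)$ with $b<h_0<h_c$, and $m/h$ decreases strictly there. Choose

$$
h_0<\omega_0<h_c,\qquad \frac{\omega_0}{m(\omega_0)}<2g<\frac{h_c}{m(h_c)} . \tag{18}
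$$

By Eq. (5), $\mathcal E'$ changes sign exactly once on $[\omega_0,\infty)$, from negative to positive, at a point of $(\omega_0,h_c)$. This point is the global minimum. It is SR and has an SF core, which proves the statement.

As $g$ increases through the window (18), the light first appears continuously, and the core later shrinks continuously to zero. Together with Sec. V A, this shows that the exponent $s=2$ is sharp.

### C. A dimple trap

The preceding argument guarantees only a small core. A dimple gives a large one.

Let $V=0$ on an area $A_{\rm in}$ and $V=V_0$ on an area $A_{\rm out}$, with hard walls outside. Fix $0<f<1$ and take $A_{\rm in}=fN/V_0$ and $A_{\rm out}=(1-f)N$. We consider $V_0\to\infty$.

Since $m\le1$, only the bounded range $h\le\max(\omega_0,2g)$ matters. Writing $\mu_0=V_0+\mu$, we find that $\mu$ stays bounded. The dimple is then superfluid, because $\mu_0>\mu_c(h)$, and it holds a fraction $f+O(1/V_0)$ of the atoms. Expanding its pressure $\frac12(V_0+\mu+b)^2$ gives

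$$
\mathcal E(h)=\text{const}+(1-f)\left[\Phi_{\rm u}(h)+\frac{h^2-\omega_0^2}{4(1-f)g}\right]+O(1/V_0), \tag{19}
$$

where $\Phi_{\rm u}$ is the function of Sec. IV. The bracket is the uniform problem with coupling $(1-f)g$. Hence, *for $g>g_c/(1-f)$ and a deep enough dimple, the ground state is SR with an SF fraction arbitrarily close to $f$.*

### D. Phase diagram for a harmonic trap

Here $w$ is constant, so $N=wP(\mu_0,h)$. The cavity-free shell structure is known [13]. In units of the trap Fermi energy, $P(\mu_0,h)=1/2$. While a core exists this gives $\mu_0+b=1$, so the core disappears at the field $h_1$ defined by $y(h_1)=1$.

Integrating the spin density gives

$$
m=\begin{cases}0, & h\le b,\\ y^2, & b<h\le\min\{(1+\sqrt2)b,\,h_1\},\\ h(h^2-b^2)/b, & (1+\sqrt2)b\le h\le h_1,\\ m_0(h), & h\ge h_1.\end{cases} \tag{20}
$$

The ideal-gas polarization is $m_0=2h\sqrt{1-h^2}$ for $h\le1/\sqrt2$, and $m_0=1$ beyond. The energy is $\Phi(h)=\frac23-b-\int_0^hm\,dh'$.

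By Sec. V A, every SR ground state is a normal gas. Minimizing Eq. (2) for the ideal gas gives, for $2g>\omega_0/m_0(\omega_0)$,

$$
E_{\rm SR}(g)=\begin{cases}\dfrac{1-\omega_0^2}{4g}-\dfrac1{192g^3}, & g\le\dfrac1{2\sqrt2},\\[8pt] \dfrac{2\sqrt2}3-g-\dfrac{\omega_0^2}{4g}, & g\ge\dfrac1{2\sqrt2}.\end{cases} \tag{21}
$$

In the first line $h_*^2=1-1/(16g^2)$ and the gas is partially polarized. In the second it is fully polarized.

For $\omega_0\ge h_1$ the transition is continuous and lies at $2g_c=\omega_0/m_0(\omega_0)$. For $\omega_0<h_1$ it is of first order and destroys the core. It then lies at the root of $E_{\rm SR}(g)=\Phi(\omega_0)$, which is unique because $E_{\rm SR}$ decreases with $g$.

## VI. Phase diagrams beyond the mean-field approximation

### A. An exact exclusion criterion

We now let $\Phi$ be the exact energy, for any trap and any form of pairing. Let $h_1$ be the largest field at which $m=0$ (the spin gap), and let $h_s<\infty$ be the smallest at which $m=1$. *If*

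$$
\omega_0^2<h_s(2h_1-h_s), \tag{22}
$$

*then, for every $g$, every SR ground state is fully polarized. The transition is of first order and is given exactly by Eq. (7) with $D=e(1)-e(0)$.*

To prove this, suppose that an SR ground state has $m<1$. Then $h_1\le h_*\le h_s$, and by Eq. (6) its energy is

$$
e(m)-gm^2-\frac{\omega_0^2}{4g}=e(m)-\frac{m(h_*^2+\omega_0^2)}{2h_*}.
$$

This cannot exceed the energy of the fully polarized SR state, so $g(1-m^2)\le e(1)-e(m)\le h_s(1-m)$. Therefore

$$
g(1+m)\le h_s . \tag{23}
$$

Nor can it exceed the energy $e(0)$ of the unpolarized gas in an empty cavity, so

$$
\frac{m(h_*^2+\omega_0^2)}{2h_*}\ge e(m)-e(0). \tag{24}
$$

Since $e(m)-e(0)\ge h_1m$, Eq. (24) requires $h_*^2-2h_1h_*+\omega_0^2\ge0$. This quadratic increases on $[h_1,h_s]$, and by Eq. (22) it is negative at $h_s$. This is a contradiction.

Equation (22) also implies $\omega_0<h_1$. Thus $\Phi(\omega_0)=e(0)$ and $D>\omega_0$, which completes the proof.

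Even when Eq. (22) fails, Eq. (23) gives $m\ge h_1/(2h_s-h_1)$ in any SR ground state. This bounds the fraction $1-m$ of atoms that can be paired.

At strong binding, the usual picture of dimers and excess fermions gives $h_1,h_s=E_b/2+O(E_F)$. We do not prove this estimate. With it, Eq. (22) covers all $\omega_0<h_1$ except a strip of width $O(E_F^2/E_b)$. Equation (7) then needs only the energy of the balanced gas, which is known from quantum Monte Carlo calculations [14].

### B. The attractive Hubbard model

On a lattice we can dispense with any assumption about the spin gap. Let $\hat H_0$ be the square-lattice Hubbard model with hopping $J$, on-site attraction $U=2b$, and mean filling at most one. *If*

$$
20J\le\omega_0\le U/2-20J, \tag{25}
$$

*then every SR ground state is fully polarized, and Eq. (7) is exact.*

The interaction is bounded below by $-U\hat N_\downarrow$, with equality at full polarization. The bandwidth is $8J$, so the gas is saturated once $2h-U>8J$. This gives $h_s\le b+4J$.

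The same operator bound gives $e(m)\ge-4J-b(1-m)$. A product state of doubly occupied sites gives $e(0)\le-b$. For an SR ground state with $m<1$, Eqs. (23) and (24) then require

$$
2bh_*-h_*^2-\omega_0^2\le16Jg\le16J(b+4J).
$$

The left side is concave in $h_*$. Under Eq. (25) it is at least $40Jb-800J^2$ at both ends of the interval $[\omega_0,b+4J]$. Since Eq. (25) implies $b\ge40J$, this exceeds the right side, which is a contradiction. The constants are not optimized.

### C. Weak coupling

For the uniform gas let $L=\ln(2E_F/E_b)\gg1$, and fix $0<\omega_0<E_F=1$. Pairing is exponentially small in $L$, while the corrections omitted by BCS theory are powers of $1/L$. Second-order perturbation theory (Appendix C) gives

$$
e(m)=\frac{1+m^2}2-\frac{1-m^2}L+\frac{(1-m^2)\left[\ln(1+m)+1-2\ln2\right]+\frac12(1-m)^2}{L^2}. \tag{26}
$$

We use this expansion as a tool and claim no priority for it. At $m=0$ it reproduces the result of Ref. [15]. Its nonanalytic $|m|^3$ term is of the kind discussed in Ref. [16].

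Differentiating gives

$$
\frac hm=1+\frac2L-\frac2{L^2}\left[\ln(1+m)+1-2\ln2\right]. \tag{27}
$$

The first-order term preserves the degeneracy found in Sec. IV B. The second-order term makes $m/h$ strictly increasing up to saturation. By Eq. (6), the SR state is therefore fully polarized to this order.

Let $m_\circ=m(\omega_0)=\omega_0+O(1/L)$. The threshold condition can be written as

$$
g(1-m_\circ^2)=1-e(m_\circ)-g\,(m_\circ-\omega_0/2g)^2 .
$$

The last term is $O(L^{-4})$, so

$$
g_c=\frac12+\frac1L-\frac1{L^2}\left[\ln(1+\omega_0)+1-2\ln2+\frac{1-\omega_0}{2(1+\omega_0)}\right]+O(L^{-3}). \tag{28}
$$

Both phases are local minima for $h_s<2g<\omega_0/m_\circ$, an interval of $g$ of width $L^{-2}\ln[2/(1+\omega_0)]$. The degenerate line that Ref. [8] calls the N-II-SR mixed phase thus becomes an ordinary first-order line with an energy barrier. These statements are perturbative, and we have not bounded the remainder.

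## VII. Parameter estimation and possible experimental observation

Reference [8] uses $\omega=10E_F$ and $\kappa=20E_F$, for which $g=\eta^2/(50E_F)$. Take $E_b=2E_F$ and $\omega_0=1.2E_F$. The uniform gas is then superfluid at weak coupling, and Eq. (12) gives $g_c=1.2E_F$. The transition lies at $\eta_c=\sqrt{60}\,E_F\approx7.7E_F$, where the cavity field jumps to $0.09$ photons per atom.

The comparison between traps needs only photon counting and imaging of the two spin densities. In mean-field theory, the paired region in a box or harmonic trap vanishes when the light appears, whereas in a dimple it survives. Uniform 2D Fermi gases [17] and phase-separated trapped ones [18] have both been realized. By Eq. (2), a measurement of $m(h)$ without the cavity already predicts the SR boundary.

## VIII. Discussion and Conclusion

Three limitations should be noted.

First, Secs. IV and V use BCS theory with uniform pairing in each domain, as Ref. [8] does. They omit the modulated Fulde-Ferrell-Larkin-Ovchinnikov states that occur at weak binding [19]. Section VI A includes such states, but only under the condition (22). We have not proved exclusion for the exact uniform gas at intermediate coupling.

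Second, the sharp exponent $s=2$ relies on the density jump at the SF-normal interface. If correlations make that interface continuous, we expect $\chi$ to vanish at saturation in a harmonic trap as well, which would open a coexistence window there.

Third, Eq. (1) conserves the total spin. Reaching its ground state requires a weak source of spin relaxation, such as a field gradient. We make no claim about the long-time state of a lossy cavity.

In conclusion, the predicted SF-SR mixed phase of the uniform 2D Fermi-Dicke model does not exist in the theory in which it was proposed. It is replaced by a first-order transition at the coupling (7). In that theory the two orders remain incompatible in harmonic and stiffer traps, but they coexist in every softer power-law trap and in a deep dimple. Beyond mean field, exclusion is exact under the conditions (22) or (25), and it holds to second order in the weakly coupled uniform gas.

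## Appendix A: Derivation of Eq. (3)

This is the coherent-state argument of Ref. [9]. For $\alpha=\sqrt N(\xi+i\zeta)$,

$$
\hat H(\alpha)\equiv\langle\alpha|\hat H|\alpha\rangle=\hat H_0-\omega_0\hat\Sigma_z+2\eta\xi\hat\Sigma_x+N\omega(\xi^2+\zeta^2).
$$

A spin rotation shows that its lowest energy is $N[\mathcal E(h)+\omega\zeta^2]$, where $h^2=\omega_0^2+4\eta^2\xi^2$. The variational principle then gives $E_{\rm G}\le N\min\mathcal E$.

For the converse we use the identity

$$
\hat H=\int\frac{d^2\alpha}\pi\,|\alpha\rangle\langle\alpha|\otimes[\hat H(\alpha)-\omega].
$$

If $Q(\alpha)$ is the normalized Husimi distribution of the ground state, it follows that

$$
E_{\rm G}\ge N\int d^2\alpha\,Q(\alpha)\,[\mathcal E(h)+\omega\zeta^2]-\omega .
$$

This proves Eq. (3). It also shows that $Q$ concentrates on the minimizers as $N\to\infty$. Since $\mathcal E$ grows quadratically, Eq. (4) follows whenever $h_*$ is unique.

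## Appendix B: Derivation of Eqs. (14) and (15)

We have $N=\Pi_\mu$ and $Nm=\Pi_h$, where subscripts denote derivatives with respect to $\mu_0$ and $h$. By Eq. (8), the local density and spin density are:

- $(\mu+b,\ 0)$ in the superfluid;
- $(\mu,\ h)$ in N-II;
- $\big(\frac{\mu+h}2,\ \frac{\mu+h}2\big)$ in N-I.

They jump only at the interface, which moves by $dv_c=d\mu_0-\gamma\,dh$. Using $d_c=\gamma\,\delta n$, we obtain

$$
\begin{aligned}
\Pi_{\mu\mu}&=A_S+A_{\rm II}+\tfrac12A_{\rm I}+w_c\,\delta n,\\
\Pi_{\mu h}&=\tfrac12A_{\rm I}-\gamma\,w_c\,\delta n,\\
\Pi_{hh}&=A_{\rm II}+\tfrac12A_{\rm I}+\gamma^2w_c\,\delta n .
\end{aligned}
$$

These are continuous wherever $w$ is continuous at $v_c$. At fixed $N$ we have $d\mu_0/dh=-\Pi_{\mu h}/\Pi_{\mu\mu}$, and hence

$$
N\chi=\Pi_{hh}-\frac{\Pi_{\mu h}^2}{\Pi_{\mu\mu}}=\min_\tau\left[\Pi_{hh}+2\tau\Pi_{\mu h}+\tau^2\Pi_{\mu\mu}\right].
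$$

This is Eq. (14). The spin density equals $h$ in N-II and is at most $h$ in N-I, which gives Eq. (15).

## Appendix C: Derivation of Eq. (26)

Here we use physical densities $n_\sigma=k_\sigma^2/4\pi$, with $k_\uparrow\ge k_\downarrow$. For a momentum cutoff $\Lambda$, the bare coupling satisfies $1/\lambda=-(M/4\pi)\ln(\Lambda^2/ME_b)$.

The first-order energy density is $\lambda n_\uparrow n_\downarrow$. With $\epsilon_{\mathbf p}=p^2/2M$, the second-order one is

$$
E_2=-\frac{\lambda^2}2\int_{q<\Lambda}\frac{d^2q}{(2\pi)^2}\int\frac{d\nu}{2\pi}F_\uparrow F_\downarrow,\qquad
F_\sigma=2\,{\rm Re}\int_{p<k_\sigma}\frac{d^2p}{(2\pi)^2}\,\frac1{\epsilon_{\mathbf p+\mathbf q}-\epsilon_{\mathbf p}+i\nu}.
$$

Put $z=z_1+iz_2=q/2+iM\nu/q$. Then

$$
\frac{\partial F_\sigma}{\partial n_\sigma}=\frac{2M}q\left\langle{\rm Re}\,\frac1{z+u_\sigma}\right\rangle,
$$

where $u_\sigma=k_\sigma\cos\theta_\sigma$ and the brackets average over the angles. The integration measure becomes $q^2dz_1dz_2/(2\pi^2M)$. The averaged integrand is even in $z_1$, so

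$$
\frac{\partial^2E_2}{\partial n_\uparrow\partial n_\downarrow}=-\frac{\lambda^2M}{2\pi^2}\left\langle\int_{-\Lambda/2}^{\Lambda/2}dz_1\int dz_2\;{\rm Re}\frac1{z+u_\uparrow}\;{\rm Re}\frac1{z+u_\downarrow}\right\rangle .
$$

The $z_2$ integral equals

$$
\frac{\pi\,{\rm sgn}[(z_1+u_\uparrow)(z_1+u_\downarrow)]}{|z_1+u_\uparrow|+|z_1+u_\downarrow|}.
$$

For large $\Lambda$, the $z_1$ integral then gives $\pi[\ln(\Lambda/|u_\uparrow-u_\downarrow|)-1]$. The angular average of $\ln|k\cos\theta-c|$ is $\ln(k/2)$ whenever $|c|\le k$. Therefore

$$
\frac{\partial^2E_2}{\partial n_\uparrow\partial n_\downarrow}=-\frac{\lambda^2M}{4\pi}\left[\ln\frac{4\Lambda^2}{k_\uparrow^2}-2\right].
$$

We now expand $\lambda=\lambda_R+\lambda_R^2(M/4\pi)\ln(\Lambda^2/k_F^2)+\dots$, where $\lambda_R=-4\pi/(ML)$. The cutoff cancels. In terms of $\rho_\sigma=k_\sigma^2/k_F^2$, the interaction energy density in units of $E_Fk_F^2/2\pi$ obeys

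$$
\frac{\partial^2e_{\rm int}}{\partial\rho_\uparrow\partial\rho_\downarrow}=-\frac1L+\frac{\ln\max(\rho_\uparrow,\rho_\downarrow)+2-2\ln2}{L^2}.
$$

It vanishes when either density is zero. Integrating twice gives

$$
e_{\rm int}=-\frac{\rho_\uparrow\rho_\downarrow}L+\frac{\rho_\uparrow\rho_\downarrow(\ln\rho_\uparrow+1-2\ln2)+\frac12\rho_\downarrow^2}{L^2}.
$$

Setting $\rho_{\uparrow,\downarrow}=1\pm m$ and adding the kinetic energy yields Eq. (26).

## References

[1] F. Brennecke *et al.*, Nature **450**, 268 (2007); Y. Colombe *et al.*, Nature **450**, 272 (2007).

[2] K. Baumann, C. Guerlin, F. Brennecke, and T. Esslinger, Nature **464**, 1301 (2010).

[3] F. Mivehvar, F. Piazza, T. Donner, and H. Ritsch, Adv. Phys. **70**, 1 (2021).

[4] J. Keeling, M. J. Bhaseen, and B. D. Simons, Phys. Rev. Lett. **112**, 143002 (2014); F. Piazza and P. Strack, *ibid.* **112**, 143003 (2014); Y. Chen, Z. Yu, and H. Zhai, *ibid.* **112**, 143004 (2014).

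[5] X. Zhang *et al.*, Science **373**, 1359 (2021).

[6] V. Helson *et al.*, Nature **618**, 716 (2023).

[7] Y. Xu, arXiv:2604.07407; S. Sharma, F. Mivehvar, H. Ritsch, and T. Wasak, arXiv:2609.18800.

[8] Y. Feng, K. Zhang, J. Fan, F. Mei, G. Chen, and S. Jia, arXiv:1701.02897.

[9] K. Hepp and E. H. Lieb, Phys. Rev. A **8**, 2517 (1973).

[10] J. Román-Roche and D. Zueco, SciPost Phys. Lect. Notes **50** (2022).

[11] M. Hörmann, arXiv:2606.26081.

[12] X. Chen, Y. Wang, and J. Wu, arXiv:2611.35856.

[13] L. He and P. Zhuang, Phys. Rev. A **78**, 033613 (2008); for the trapped gas see also arXiv:0911.0984.

[14] G. Bertaina and S. Giorgini, Phys. Rev. Lett. **106**, 110403 (2011); H. Shi, S. Chiesa, and S. Zhang, Phys. Rev. A **92**, 033603 (2015).

[15] J. R. Engelbrecht, M. Randeria, and L. Zhang, Phys. Rev. B **45**, 10135 (1992).

[16] D. L. Maslov and A. V. Chubukov, Phys. Rev. B **79**, 075112 (2009); G. J. Conduit, Phys. Rev. A **82**, 043604 (2010).

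[17] K. Hueck *et al.*, Phys. Rev. Lett. **120**, 060402 (2018).

[18] D. Mitra *et al.*, Phys. Rev. Lett. **117**, 093601 (2016).

[19] D. E. Sheehy, Phys. Rev. A **92**, 053631 (2015).
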